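\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{abstract}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\old}{old}
\DeclareMathOperator{\av}{av}
\title{Extremality of $G(n,p)$ among Random Subgraphs of Regular Graphs and its Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{onecolabstract}
In 2022, Diskin and Krivelevich \cite{DK} showed that the giant component of a percolated pseudo-random graph expands much like the giant of $G(n,p)$. We prove a general principle behind such resemblances, one half of which needs no pseudo-randomness. Let $G$ be \emph{any} $d$-regular graph on $n$ vertices, with $d$ large, and let $p=\frac cd$. Then, typically, every colouring of $G(n,\frac cn)$ with boundedly many colours can be reproduced on $G_p$, with almost the same statistics of coloured balls. On spectral expanders the converse holds as well. It follows that, among regular graphs, the complete graph asymptotically minimises the independence number and the maximum cut of the percolated graph, and maximises its domination number and bisection width. It also follows that the giant of a percolated expander has asymptotically the same edge- and vertex-isoperimetric profiles as the giant of $G(n,\frac cn)$, for every $c>1$.
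\end{onecolabstract}

\section{Introduction}
In bond percolation, a model going back to Broadbent and Hammersley \cite{BH} in 1957, one starts from a host graph $G$ and keeps each of its edges with probability $p$, independently of the others. The resulting random graph is denoted by $G_p$. See \cite{Kri} for a recent account of the theory for finite hosts.

The best understood host is the complete graph, which gives rise to $G(n,p)$. Erd\H{o}s and R\'enyi \cite{ER} proved in 1960 that for $c>1$, \textbf{whp}\footnote{An event holds \textbf{whp} (with high probability) if its probability is $1-o(1)$ as $n\to\infty$.} the largest component $L_1$ of $G(n,\frac cn)$ has $(y(c)+o(1))n$ vertices, where $y(c)$ is the positive root of $y=1-e^{-cy}$. Much has since been learnt about the cuts, independent sets and colourings of this random graph. A central question is how much of this picture survives when $K_n$ is replaced by another $d$-regular graph and $p=\frac cd$.

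A natural test case is that of $(n,d,\lambda)$-\emph{graphs}. These are the $d$-regular graphs on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$. Frieze, Krivelevich and Martin \cite{FKM} showed that if $c>1$ and $\lambda=o(d)$, then \textbf{whp} the largest component of $G_{c/d}$ again has $(y(c)+o(1))n$ vertices. Diskin and Krivelevich then studied the structure of this component. Write $\partial_F(S)$ for the edge boundary of a set $S$ in a graph $F$, and $N_F(S)$ for its external neighbourhood.

\begin{thm}[\cite{DK}]\label{DK-thm}
Let $\epsilon>0$ be sufficiently small, let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le\epsilon^4d$, and let $p=\frac{1+\epsilon}{d}$. Then \textbf{whp} every $S\subseteq L_1(G_p)$ with $\frac{\epsilon^2n}{50}\le|S|\le\frac{12\epsilon n}{11}$ satisfies $|\partial_{G_p}(S)|=\Omega\left(\frac{\epsilon^2|S|}{\ln(1/\epsilon)}\right)$.
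\end{thm}

They also bounded the vertex expansion, the diameter and the mixing time of the giant. Results in the same spirit are now known for the hypercube \cite{ADLZ} and for hosts satisfying isoperimetric conditions \cite{DEKK,DKKM}. These works treat one property at a time. Apart from the order of the giant, they generally do not recover the constants of $G(n,p)$.

Here we compare $G_p$ with $G(n,\frac cn)$ directly, for all locally checkable structures at once. We use the coloured neighbourhood statistics of Bollob\'as and Riordan \cite{BR} and of Hatami, Lov\'asz and Szegedy \cite{HLS}. The $r$-\emph{ball} of a vertex $v$ is the graph, rooted at $v$, formed by the edges having an endpoint at distance less than $r$ from $v$. Given a colouring $\chi:V(F)\to[k]$, not necessarily proper, let $P_r(F,\chi)$ be the distribution of the isomorphism class of the coloured $r$-ball of a uniformly chosen vertex. We write
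$$F\preceq_{k,r,\epsilon}F'$$
if for every $k$-colouring $\chi$ of $F$ there is a $k$-colouring $\chi'$ of $F'$ such that $P_r(F,\chi)$ and $P_r(F',\chi')$ are within $\epsilon$ in total variation.

Our main result makes no assumption on the host other than regularity.

\begin{theorem}\label{main}
For all $c,\epsilon>0$ and $k,r\in\mathbb N$ there is $d_0$ such that the following holds. Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge d_0$, and let $p=\frac cd$. Then \textbf{whp}
$$G\left(n,\tfrac cn\right)\preceq_{k,r,\epsilon}G_p.$$
\end{theorem}

The degree may be constant or may grow with $n$. The host may be a hypercube, a high-dimensional torus, or a disconnected graph. Although both random graphs look locally like a Poisson branching process, the theorem does not follow from this. The colouring $\chi$ may depend on the entire graph, and optimal colourings are in general out of reach of local rules. For instance, when $c$ is large, local rules find independent sets of only about half the maximum size \cite{RV}.

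The reverse relation fails in general: if $G$ is bipartite then so is $G_p$, while for large $c$ the graph $G(n,\frac cn)$ is far from bipartite. It does hold for expanders.

\begin{theorem}\label{expanders}
For all $c,\epsilon>0$ and $k,r\in\mathbb N$ there is $\delta>0$ such that the following holds. Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le\delta d$, and let $p=\frac cd$. Then \textbf{whp}
$$G\left(n,\tfrac cn\right)\preceq_{k,r,\epsilon}G_p\qquad\text{and}\qquad G_p\preceq_{k,r,\epsilon}G\left(n,\tfrac cn\right).$$
\end{theorem}

We illustrate these theorems on a few classical parameters. Let $\alpha_s(F)$ be the largest order of an $s$-colourable induced subgraph of $F$, so that $\alpha_1$ is the independence number. Let $\mathrm{mc}$, $\mathrm{dom}$ and $\mathrm{bw}$ denote the maximum cut, the domination number and the bisection width.

\begin{theorem}\label{parameters}
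For all $c,\epsilon>0$ and $s\in\mathbb N$ there are $d_0$ and $\delta>0$ such that the following holds. Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge d_0$, let $p=\frac cd$, and let $F=G(n,\frac cn)$. Then \textbf{whp}:
\begin{enumerate}
\item $\alpha_s(G_p)\ge\alpha_s(F)-\epsilon n$ and $\mathrm{mc}(G_p)\ge \mathrm{mc}(F)-\epsilon n$;
\item $\mathrm{dom}(G_p)\le\mathrm{dom}(F)+\epsilon n$ and $\mathrm{bw}(G_p)\le\mathrm{bw}(F)+\epsilon n$;
\item if $G$ is an $(n,d,\lambda)$-graph with $\lambda\le\delta d$, then the values of each of these four parameters on $G_p$ and on $F$ differ by at most $\epsilon n$; and,
\item for $\alpha_1$ and $\mathrm{mc}$, the last conclusion holds as soon as $\lambda_n\ge-\delta d$.
\end{enumerate}
\end{theorem}

Thus the known results on $G(n,\frac cn)$ give bounds for every regular host of large degree. By \cite{Fri}, \textbf{whp} $G_p$ has an independent set of size $(2-o_c(1))\frac{\ln c}{c}n$. By \cite{AN}, all but $\epsilon n$ of its vertices can be properly coloured with $(1+o_c(1))\frac{c}{2\ln c}$ colours. Both bounds are better by a factor of two than those supplied by the theory of triangle-free graphs \cite{She,Mol}. By \cite{DMS}, $G_p$ has a cut with $\big(\frac c4+(P_*-o_c(1))\sqrt{c/4}\big)n$ edges, where $P_*\approx0.763$ is the Parisi constant. Property 4 shows that the bounds on $\alpha_1$ and $\mathrm{mc}$ are tight for many hosts which expand poorly, such as all regular line graphs of large degree.

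Next, we return to the expansion of the giant. For a graph $F$ on $n$ vertices, let $\iota_E(F,x)$ and $\iota_V(F,x)$ be the minima of $|\partial_F(S)|$ and of $|N_F(S)|$, respectively, over the sets $S\subseteq L_1(F)$ of size $\lfloor xn\rfloor$.

\begin{theorem}\label{giant}
Let $c>1$ and $0<x<y(c)$. Let $G$ be an $(n,d,\lambda)$-graph with $\lambda=o(d)$, and let $p=\frac cd$. Then \textbf{whp}
$$\iota_E(G_p,x)=\iota_E\left(G\left(n,\tfrac cn\right),x\right)+o(n)\qquad\text{and}\qquad\iota_V(G_p,x)=\iota_V\left(G\left(n,\tfrac cn\right),x\right)+o(n).$$
\end{theorem}

Hence, when $\lambda=o(d)$, the best possible expansion factor in Theorem \ref{DK-thm} is the one for the complete graph, constant included.

\begin{remark}
Our results concern the linear scale. They say nothing about sets of size $o(n)$, or about the diameter. The proof of Theorem \ref{main} gives no explicit value of $d_0$.
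\end{remark}

The closest earlier comparisons between hosts that we know of come from spin glass theory. Franz and Toninelli \cite{FT} showed that the free energy of certain diluted spin glasses on spread-out lattices tends to its mean-field value. Bates and Sohn \cite{BS} bounded the free energy of balanced multi-species Gaussian models from below by that of a single-species model, and Theorem \ref{main} can be viewed as a combinatorial counterpart of their inequality. Very recently, Ho \cite{Ho} compared non-convex Gaussian models of different sizes. For sparse graphs the standard tool is the interpolation method \cite{GT,FL,BGT}, which we use for Theorem \ref{expanders} and for Property 4 above. It requires a certain quadratic form to be small or to have a definite sign, and neither is the case in Theorem \ref{main}.

Our proof of Theorem \ref{main} goes as follows. We take a coloured copy of a binomial random graph and move its edges onto the host, a small portion at a time, while keeping the colouring and its local statistics. We must ensure that the result still looks like unbiased percolation, as in the `quiet planting' of \cite{AC,KZ}. To this end we show that, for an observer who sees the graph but not the colouring, a new edge is no easier to predict than the edge it replaces. The danger is that the observer's predictions become correlated with the geometry of the host. We rule this out for transitive hosts by combining concentration of measure with the stability of conditional probabilities. General hosts are then reached through a transitive cover.

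Section 2 collects auxiliary lemmas. Section 3 develops the stability argument just described, and Section 4 contains the proof of Theorem \ref{main}. Theorems \ref{expanders}, \ref{parameters} and \ref{giant} are proven in Section 5.

\section{Auxiliary Lemmas}
The constants $c,k,r$ are fixed throughout, and rounding signs are omitted. Graphs may have loops and multiple edges, and neighbours are counted with multiplicity.

Given a coloured graph $(F,\chi)$, let $t_0(v)=\chi(v)$, and let $t_{i+1}(v)$ consist of $t_i(v)$ together with the multiset of the values of $t_i$ on the neighbours of $v$. We call $t_r(v)$ the \emph{type} of $v$. It carries the same information as the coloured $r$-ball of $v$ in the universal cover of $F$. In particular, two vertices whose $r$-balls are trees have the same type if and only if their coloured balls are isomorphic.

For $\Delta\ge2$, let $\cT$ be the finite set of types in which all vertices at depth less than $r$ have degree at most $\Delta$. For $\mu\in[0,1]^{\cT}$, set
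$$X_\mu(F,\chi)=\sum_{t\in\cT}\Big|\,|\{v:t_r(v)=t\}|-\mu_t|V(F)|\,\Big|,\qquad X_\mu(F)=\min_\chi X_\mu(F,\chi).$$
Suppose that adding an edge changes the type of $v$, and that the old or the new type is in $\cT$. Then $v$ is joined to this edge by a path of length less than $r$ whose vertices have degree at most $\Delta$. Hence one edge changes $X_\mu(F,\chi)$ and $X_\mu(F)$ by at most $C_0:=4\Delta^r$.

A \emph{host} on a set $V$ is a doubly stochastic matrix $W$ indexed by $V$. A pair \emph{drawn from} $W$ equals $(u,v)$ with probability $W(u,v)/|V|$, and $\langle W,\psi\rangle$ denotes the average of $\psi(u,v)$ over such a pair. Let $F_W$ be the graph whose edges are $\mathrm{Po}(c|V|/2)$ independent pairs drawn from $W$, and let
$$f_\mu(W)=\frac{\E X_\mu(F_W)}{|V|}.$$
For a $d$-regular graph $G$, let $W_G$ be its adjacency matrix divided by $d$. Let $J_n$ be the $n\times n$ matrix with all entries $\frac1n$. We call $(W_G,G_{c/d})$ a \emph{model of degree} $d$, and $(J_n,G(n,\frac cn))$ a model of degree $n$. If $(W,F)$ is a model of degree $d$ on $n$ vertices, and $\Phi$ is a graph parameter which one edge changes by $O(1)$, then
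\begin{equation}\label{conc}
\E\Phi(F)=\E\Phi(F_W)+O(n/d)\qquad\text{and}\qquad\mathrm{Var}\,\Phi(F)=O(n).
\end{equation}
The first estimate follows by coupling Poisson and Bernoulli variables, and the second by the Efron--Stein inequality. Our first lemma reduces Theorems \ref{main} and \ref{expanders} to statements about $f_\mu$.

\begin{lemma}\label{reduction}
For every $\epsilon>0$ there are $\Delta$, $d_0$ and a finite set $\mathcal M\subseteq[0,1]^{\cT}$ with the following property. If $(W,F)$ and $(W',F')$ are models on $n$ vertices of degrees at least $d_0$, and $f_\mu(W')\le f_\mu(W)+\frac{\epsilon}{10}$ for all $\mu\in\mathcal M$, then \textbf{whp} $F\preceq_{k,r,\epsilon}F'$.
\end{lemma}
\begin{proof}
Call a vertex \emph{ordinary} if its $r$-ball is a tree with degrees at most $\Delta$. In a model of degree $d$, the exploration of a ball is dominated by a branching process with offspring distribution $\mathrm{Bin}(d,\frac cd)$, and it closes a cycle with probability $O(1/d)$. Moreover, \eqref{conc} applies to the number of ordinary vertices. Thus, for large $\Delta$ and $d_0$, \textbf{whp} all but $\frac{\epsilon n}{10}$ vertices of each graph are ordinary.

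Let $\mathcal M$ be an $\frac\epsilon{10}$-net of $[0,1]^\cT$ in $\ell_1$. By \eqref{conc}, if $d_0$ is large then \textbf{whp} $X_\mu(F')\le X_\mu(F)+\frac{2\epsilon n}{10}$ for all $\mu\in\mathcal M$. Given $\chi$, choose $\mu\in\mathcal M$ with $X_\mu(F,\chi)\le\frac{\epsilon n}{10}$, and let $\chi'$ attain $X_\mu(F')$. The frequencies of the types of $\cT$ under $\chi$ and $\chi'$ differ by at most $\frac{4\epsilon}{10}$ in $\ell_1$. The remaining vertices add at most $\frac{4\epsilon}{10}$ to the $\ell_1$ distance between $P_r(F,\chi)$ and $P_r(F',\chi')$.
\end{proof}

The next lemma says that in order to preserve types, it suffices to preserve certain degrees.

\begin{lemma}\label{degrees}
Let $(F^-,\chi)$ be a coloured graph of maximum degree at most $\Delta'$, and let $\sigma_u$ be the type of $u$ in it. For a graph $F$ on the same vertex set, let $d_F(u,a)$ be the number of neighbours $v$ of $u$ in $F$ with $\sigma_v=a$, and define the \emph{defect} of $F$ by
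$$\df(F)=\sum_{u,a}\big|d_F(u,a)-d_{F^-}(u,a)\big|.$$
Then all but at most $(\Delta'+2)^r\df(F)$ vertices $u$ have type $\sigma_u$ in $(F,\chi)$.
\end{lemma}
\begin{proof}
Call $u$ \emph{bad} if it contributes to the defect. Note that $\sigma_v$ determines the value of $t_i(v)$ in $F^-$ for every $i\le r$. By induction on $i\le r$, if no bad vertex is at distance less than $i$ from $u$ in $F$, then $t_i(u)$ is the same in both graphs. A vertex contributing $j$ to the defect has degree at most $\Delta'+j$ in $F$. Counting shortest paths from the set of bad vertices gives the bound.
\end{proof}

We shall encode graphs by lists. Fix $0<q<\frac12$. An \emph{item} is a triple $(u,v,b)$ with $u,v\in V$ and $b\in\{0,1\}$. The \emph{graph of a list} of items has an edge $uv$ for each item with $b=1$. Every position in a list has a prescribed host. Under the \emph{reference law}, all pairs and bits are independent, each pair is drawn from its host, and each bit is $1$ with probability $q$.

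For a random list $\cL$ and a random variable $O$, let $D(\cL\mid O)$ be the expected relative entropy of the conditional law of $\cL$ given $O$ with respect to the reference law. We write $D(\cL)$ when there is no conditioning, and $H$ and $I$ for entropy and mutual information. We use the chain rule, convexity, Pinsker's inequality, and the identity $D(\cL\mid O,R)=D(\cL\mid O)+I(\cL;R\mid O)$. We also use the variational inequality $D(\cL)\ge\E g(\cL)-\ln\E_{\mathrm{ref}}\,e^{g}$. If $e=(u,v,b)$ is an item with host $W$, and $\psi:V^2\to\mathbb R$ is determined by $O$, then this inequality with $g=b\psi(u,v)$ gives
\begin{equation}\label{DV}
D(e\mid O)\ge\E[b\,\psi(u,v)]-q\,\E\langle W,e^\psi-1\rangle.
\end{equation}

\begin{lemma}\label{transfer}
Let $0<\theta\le\frac12$, and let $\cL$ be a random list of $M$ items with $D(\cL)\le\theta^2qM$. If $\Phi$ is a function of the graph of the list which one edge changes by at most $1$, then $\E_{\mathrm{ref}}\Phi\le\E\Phi+2\theta qM$.
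\end{lemma}
\begin{proof}
Expose the items one by one under the reference law. The increments of the Doob martingale of $\Phi$ are bounded by $2$ and have conditional variance at most $q$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $\ln\E_{\mathrm{ref}}\,e^{\theta(\E_{\mathrm{ref}}\Phi-\Phi)}\le\theta^2qM$. Now apply the variational inequality.
\end{proof}

We need the following case of Marton's transportation inequality.

\begin{lemma}[\cite{Mar}]\label{marton}
Let $S\subseteq\{0,1\}^m$ have density $\rho>0$. The uniform distributions on $S$ and on $\{0,1\}^m$ can be coupled so that the expected Hamming distance is at most $\sqrt{\frac m2\ln\frac1\rho}$.
\end{lemma}

We end this section with a version of the pinning lemma \cite{Mon,RT,CKPZ}. Let $|V|=N$, let $A$ be a finite set, and let $Y\in A^V$ and $O$ be random variables. Let $u_1,u_2,\dots$ be independent uniform vertices, independent of $(Y,O)$. Put $\Pi^l_u=Y_u$ if $u\in\{u_1,\dots,u_l\}$, and $\Pi_u^l=*$ otherwise. Let
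$$O_l=(O,\Pi^l),\qquad h(l)=\frac1N\sum_uH(Y_u\mid O_l).$$
The function $h$ is non-increasing. We say that $l$ is $C$-\emph{stable} if $h(l)-h(l+j)\le\frac{Cj}N$ for all $j\ge1$.

\begin{lemma}\label{pinning}
All but at most $\frac{N\ln|A|}{C}$ values of $l$ are $C$-stable. If $l$ is $C$-stable, then:
\begin{enumerate}
\item $\sum_{u,v}I(Y_u;Y_v\mid O_l)\le CN$; and,
\item for every random variable $R$ and every $j\ge1$,
$$\frac1N\sum_uI(Y_u;R\mid O_l)\le\frac{Cj}N+\frac{I(Y;R\mid O_l)}{j}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Proceeding from left to right, we can cover the unstable values by disjoint intervals $[l,l+j)$ with $h(l)-h(l+j)>\frac{Cj}N$. As $0\le h\le\ln|A|$, the first assertion follows. Property 1 holds since the sum equals $N^2(h(l)-h(l+1))$.

For Property 2, take further uniform vertices $v_1,v_2,\dots$, independent of everything, and let $T_i=(v_a,Y_{v_a})_{a\le i}$. By the chain rule,
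$$\sum_{i=0}^{j-1}\frac1N\sum_uI(Y_u;R\mid O_l,T_i)\le I(Y;R\mid O_l).$$
Choose the $i$ with the smallest term. We have $I(Y_u;R\mid O_l)\le I(Y_u;T_i\mid O_l)+I(Y_u;R\mid O_l,T_i)$, and the average over $u$ of the first summand is $h(l)-h(l+i)$.
\end{proof}

\section{Robustness and Symmetry}
This section and the next are devoted to the following statement, from which Theorem \ref{main} will follow quickly.

\begin{proposition}\label{comparison}
Fix $\Delta$ and $\mu$. Consider a sequence of $d$-regular graphs $G$ on $n$ vertices with $d\to\infty$, and for each of them a positive multiple $N$ of $n!$. Then $f_\mu(W_G)\le f_\mu(J_N)+o(1)$.
\end{proposition}

It suffices to prove this along an arbitrary non-principal ultrafilter on the index set of the sequence. Until the proposition is proven, limits and $o(\cdot)$ refer to this ultrafilter, so that every bounded sequence converges. The word \emph{fixed} means independent of the index.

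We first connect $J_N$ to $G$ through a Cayley graph which covers $G$, in the spirit of \cite{Gro}. Let $V(G)=[n]$. By K\H{o}nig's theorem there are $g_1,\dots,g_d\in S_n$ such that $g_1(x),\dots,g_d(x)$ are the neighbours of $x$, for every $x$. Consider the group $V=S_n\times\mathbb Z_{N/n!}$, which has order $N$. Let $\Gamma_1=V$, and let $\Gamma_2$ be the subgroup of elements whose first coordinate fixes $1$. Both groups act on $V$ by right multiplication. For $x\in[n]$, choose $h_x\in S_n$ with $h_x(1)=x$. The orbits of $\Gamma_2$ are the cosets $h_x\Gamma_2$. We define three hosts on $V$ by saying how a pair is drawn, all choices being uniform:
\begin{itemize}
\item $W_0=J_N$;
\item $W_1$ gives the pair $(v,g_iv)$, where $v\in V$ and $i\in[d]$; and,
\item $W_2$ gives the pair $(h_x\gamma,h_{g_i(x)}\gamma)$, where $x\in[n]$, $\gamma\in\Gamma_2$ and $i\in[d]$.
\end{itemize}
All three have entries at most $\frac1d$, and $W_2$ consists of $N/n$ disjoint copies of $W_G$.

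The proof has two \emph{phases}. In phase $i\in\{1,2\}$ we write $W=W_{i-1}$, $W'=W_i$ and $\Gamma=\Gamma_i$. The group $\Gamma$ preserves $W_0,\dots,W_i$. Moreover,
\begin{equation}\label{quotient}
x^TWy=x^TW'y\qquad\text{for all $\Gamma$-invariant $x,y\in\mathbb R^V$.}
\end{equation}
Indeed, $\Gamma_1$ is transitive, and under both $W_1$ and $W_2$ the $\Gamma_2$-orbits of a random pair form a uniform directed edge of $G$.

Next we describe the probability space. Let $\Delta'$ and $q$ be fixed constants, to be chosen later, and let $M=\frac{cN}{2q}$. Let $\cL^\circ$ be a list of $M$ items with host $W_0$ and the reference law, and let $F^\circ$ be its graph. Choose $\chi$ uniformly among the colourings attaining $X_\mu(F^\circ)$. Obtain $F^-$ from $F^\circ$ by deleting all edges at vertices of degree larger than $\Delta'$. In the notation of Lemma \ref{degrees}, let
$$\tau^\circ_u=\big(\sigma_u,(d_{F^-}(u,a))_a\big).$$
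These labels lie in a finite set $A_0$ depending only on $k,r,\Delta'$. We add the following independent sources of randomness:
\begin{itemize}
\item a uniform permutation $\pi$ of $V$. Identifying $V$ with $[N]$, we generate it as the product of the transpositions $(j\ U_j)$, $j\in[N]$, where the $U_j$ are independent and $U_j$ is uniform in $[j]$. Changing one $U_j$ changes at most three values of $\pi$;
\item a supply of \emph{batches} for $W_1$ and for $W_2$. A batch consists of $M$ independent entries $(u,v,z)$, where $(u,v)$ is drawn from the host and $z$ is independent and uniform in $[0,1]$. Batches for $W_2$ are used only in phase 2; and,
\item a supply of \emph{shuffles}, that is, uniform permutations which we use for reordering lists.
\end{itemize}

Let $(\cL_0,\tau)$ be the image of $(\cL^\circ,\tau^\circ)$ under $\pi$. From now on $\chi$, $\sigma$, $F^-$ and the defect refer to this relabelled copy. Note that $\tau$ determines the defect of any graph. The \emph{configuration} $\cX$ consists of $\cL_0$, $\tau$, the batches and the shuffles. The law of $(\cL^\circ,\tau^\circ)$ is invariant under relabelling, and therefore
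\begin{equation}\label{indep}
\pi\text{ is independent of }\cX.
\end{equation}
Every object considered below uses a fixed number of batches and shuffles.

We divide the randomness into two parts. The \emph{frozen} part $\omega$ consists of $\cL^\circ$, $\tau^\circ$ and the shuffles. The other part is a vector $\xi$ of $O(N)$ independent coordinates, namely the $U_j$ and the entries of the batches in use. The group $\Gamma$ acts on $\xi$ by composing with $\pi$ and moving the pairs in the batches. This action preserves the law of $\xi$ and leaves $\omega$ unchanged. This is the purpose of $\pi$: the colouring may depend on the graph in a wild manner, but all of this dependence is confined to $\omega$, and given $\omega$ we are left with a symmetric product space.

Let $\xi^0,\xi^1$ be independent copies of $\xi$, independent of $\omega$. For a $0$-$1$ vector $s$, let $\xi^s$ take its $j$-th coordinate from $\xi^{s_j}$. A \emph{perturbation} is a pair of random $0$-$1$ vectors $s,s'$ at expected Hamming distance $o(N)$, such that each of them, on its own, is uniform and independent of $(\omega,\xi^0,\xi^1)$. Their joint law may depend on $(\omega,\xi^0,\xi^1)$. Given a perturbation and a function $Q$ of the configuration, we write $Q$ for its value at $(\omega,\xi^s)$ and $Q'$ for its value at $(\omega,\xi^{s'})$.

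A \emph{robust labelling} is a $\Gamma$-equivariant function $\alpha$ of $\cX$ with values in $A^V$, for a fixed finite set $A$, such that under every perturbation
$$\E|\{u:\alpha_u\ne\alpha'_u\}|=o(N).$$
A list of deterministic length $O(N)$ is \emph{robust} if:
\begin{itemize}
\item its pairs are copied from distinct entries of $\cL_0$ and of the batches, each from an entry with the host prescribed for its position, and the choice of entries depends only on the shuffles; and,
\item its bits are $\Gamma$-invariant functions of $\cX$, and every perturbation changes $o(N)$ of them in expectation.
\end{itemize}
A \emph{robust observation} is a robust list together with a robust labelling. Tuples and vertex-wise functions of robust labellings are robust. Also, whatever is robust in phase 1 remains so in phase 2.

\begin{lemma}\label{closure}
The labelling $\tau$ and the list $\cL_0$ are robust. If $Y$ is a robust labelling, then so are the following:
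\begin{enumerate}
\item the list of items $(u,v,\one\{z\le g(Y_u,Y_v)\})$, where $g$ is a fixed function and $(u,v,z)$ runs over an initial segment of a batch;
\item the labelling $\Pi^l$ for $l\le M$, where $u_1,\dots,u_l$ are the first coordinates of the first $l$ entries of a batch; and,
\item the labelling $u\mapsto\{a:d_F(u,a)<d_{F^-}(u,a)\}$, where $F$ is the graph of a robust list.
\end{enumerate}
\end{lemma}
\begin{proof}
Equivariance is clear. In $\cL^\circ$ and in each batch, the number of pairs containing a given vertex has bounded second moment. By the Cauchy--Schwarz inequality, any random set of vertices of expected size $o(N)$ therefore meets $o(N)$ of these pairs in expectation.

A perturbation changes $o(N)$ values of $\pi$ and $o(N)$ entries of the batches. Hence it changes $o(N)$ labels of $\tau$ and $o(N)$ items of $\cL_0$, and so $o(N)$ items of any robust list. This gives Property 3. In Properties 1 and 2, every change is caused by a changed entry or by a changed label of $Y$.
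\end{proof}

The following lemma is the only place where the two hosts are compared. The small net in its proof is a familiar device in mean-field approximation, see \cite{BM}.

\begin{lemma}\label{symmetry}
Let $\alpha$ be a robust labelling, and let $\psi(u,v)=\Psi(\alpha_u,\alpha_v)$ for a fixed function $\Psi$. Then
$$\E\langle W,\psi\rangle=\E\langle W',\psi\rangle+o(1).$$
\end{lemma}
\begin{proof}
Let $x,y\in\{0,1\}^V$ be the indicator vectors of two labels, and let $\bar x=\E[x\mid\omega]$ and $\bar y=\E[y\mid\omega]$. These two vectors are $\Gamma$-invariant. We will show that
\begin{equation}\label{pattern}
\E\|W(y-\bar y)\|_2^2=o(N).
\end{equation}
This gives $\E[x^TWy]=\E[x^TW\bar y]+o(N)=\E[\bar x^TW\bar y]+o(N)$. The same argument applies to $W'$, and the lemma then follows from \eqref{quotient} by linearity.

Let $\rho=d^{-1/4}$. The matrix $W$ has operator norm $1$, and the sum of the squares of its entries is at most $N/d$. Hence at most $N/\sqrt d$ of its singular values exceed $\rho$. Consequently there is a set $\mathcal N\subseteq\mathbb R^V$ with
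$$|\mathcal N|\le(3/\rho)^{N/\sqrt d}=e^{o(N)},$$
such that the image under $W$ of every $0$-$1$ vector is within $2\rho\sqrt N$ of a point of $\mathcal N$.

Condition on $(\omega,\xi^0,\xi^1)$. Let $y(s)$ be the value of $y$ at $(\omega,\xi^s)$, and let $\nu(s)$ be a point of $\mathcal N$ nearest to $Wy(s)$. Draw a uniform $0$-$1$ vector $s_0$, and let $s_1$ be its complement. Then draw $s$ and $s'$ uniformly from the fibres of $\nu$ containing $s_0$ and $s_1$, respectively, coupling them as closely as possible. Each of $s,s'$ is uniform on the whole cube. By Lemma \ref{marton}, the triangle inequality and Jensen's inequality, their expected distance is $O(\sqrt{N\ln|\mathcal N|})=o(N)$. Thus $(s,s')$ is a perturbation, and so $\E\|y(s)-y(s')\|_2^2=o(N)$.

Since $\nu(s)=\nu(s_0)$ and $\nu(s')=\nu(s_1)$, we have
$$\|Wy(s_0)-Wy(s_1)\|_2\le8\rho\sqrt N+\|y(s)-y(s')\|_2.$$
Given $\omega$ alone, $\xi^{s_0}$ and $\xi^{s_1}$ are independent copies of $\xi$. The expected square of the left-hand side is therefore $2\E\|W(y-\bar y)\|_2^2$, and \eqref{pattern} follows.
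\end{proof}

We now show that the predictions of an observer are robust.

\begin{lemma}\label{posterior}
Let $Y\in A^V$ be a robust labelling and $O$ a robust observation, and fix $C,\rho>0$. Form $O_l$ using a batch on which $Y$ and $O$ do not depend, where $l=l(N)\le M$ is $C$-stable. Let $m_u$ be the conditional law of $Y_u$ given $O_l$. Then there is a robust labelling $\alpha$, determined by $O_l$, whose labels are probability vectors on $A$ satisfying $\|\alpha_u-m_u\|_1\le\rho$ for all $u$.
\end{lemma}
\begin{proof}
By Lemma \ref{closure}, $O_l$ is a robust observation. Consider a perturbation. We first show that
\begin{equation}\label{fewbits}
I(Y;O'_l\mid O_l)=o(N).
\end{equation}
Let $\tilde\xi$ consist of the coordinates of $\xi^0,\xi^1$ which were not selected by $s$. It is a copy of $\xi$ independent of $(\omega,\xi^s)$. Let $Z$ consist of $\pi$, of the variables $U_j$ of $\tilde\xi$, and, for each position in the list of $O$ which is copied from a batch, of the corresponding pair of $\tilde\xi$. By \eqref{indep}, and since the host of each position is prescribed, $Z$ is independent of $\cX$.

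We can recover $O_l'$ from $(O_l,Z)$ once we are told which $U_j$ have changed, which positions of the list have had their batch entry or their bit changed, and which labels have changed and how. Indeed, these data determine $\pi'$, and a pair copied from $\cL_0$ is moved by $\pi'\pi^{-1}$. The additional data consist of subsets of expected size $o(N)$ of sets of size $O(N)$, marked with letters of a fixed alphabet. They thus have entropy $o(N)$. As $I(Y;Z\mid O_l)=0$, we obtain \eqref{fewbits}.

Let $m_u^*$ be the law of $Y_u$ given $(O_l,O_l')$. Apply Property 2 of Lemma \ref{pinning} with $R=O_l'$ and $j=\eta N$, and let $\eta\to0$. By Pinsker's inequality, $\sum_u\E\|m_u-m^*_u\|_1=o(N)$. By symmetry, the same holds for $m'_u$ and the law of $Y_u'$ given $(O_l,O'_l)$. Since $Y$ is robust, it follows that $\sum_u\E\|m_u-m_u'\|_1=o(N)$.

Finally, partition the simplex of probability vectors on $A$ into finitely many cells of diameter at most $\rho$, whose boundaries are null for the limit law of $m_u$ with $u$ uniform. Let $\alpha_u$ be a fixed point of the cell containing $m_u$. If $\alpha_u\neq\alpha_u'$, then for any $\eta>0$ either $\|m_u-m'_u\|_1>\eta$, or $m_u$ is within $\eta$ of a boundary. Letting $\eta\to0$ shows that $\alpha$ is robust. Its equivariance is inherited from that of $Y$ and $O_l$.
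\end{proof}

\section{Changing the Host}
Given $\Delta'$ and $0<\epsilon<\frac1{100}$, we choose the remaining constants. Let $L=\frac1\epsilon\left(1+\frac2c\ln|A_0|\right)$, and take $\Lambda\ge3$ with $2(L+4)\frac{\ln\Lambda}{\Lambda}\le\epsilon$. Set
$$B=e^\Lambda,\qquad q=\frac{\epsilon}{B^2},\qquad\zeta=\left(\frac{\epsilon}{5\Lambda}\right)^2,\qquad R=\left\lceil\frac L\zeta\right\rceil,\qquad\delta_i=\frac{\epsilon^{i+1}}{(1+c)B^2}\quad(0\le i\le R).$$
The next lemma carries out one phase.

\begin{lemma}\label{phase}
Let $\cL$ be a robust list of $M$ items with host $W$, such that $D(\cL)\le\frac{qM}4$. Then there is a robust list $\cL^*$ of $M$ items with host $W'$ such that
$$D(\cL^*)\le D(\cL)+8\epsilon qM+o(N),\qquad\E\df(\cL^*)\le\E\df(\cL)+26\epsilon qM+o(N).$$
\end{lemma}
\begin{proof}
We maintain a robust list of $tM$ \emph{old} items with host $W$ and $(1-t)M$ \emph{new} items with host $W'$. We start from $\cL$ and $t=1$, and decrease $t$ in a bounded number of rounds. We keep track of three quantities:
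$$K_0=D(\text{list}),\qquad K_1=D(\text{list}\mid\tau),\qquad K_2=\E\df(\text{list}).$$

Each round begins by reordering the old items with an unused shuffle. This leaves $K_2$ unchanged and, by convexity, does not increase $K_0$ or $K_1$. The old items are now exchangeable given $\tau$ and the new items. Old items will only be removed from the end, so the expected bit of an old item is always the average expected bit in $\cL$. By the variational inequality, applied to the sum of the bits, this is at most $(e-1)q+\frac q4\le2q$.

To \emph{discard} $j$ items means to remove the last $j$ old items and, at the end of the round, to append $j$ new items with the reference law, taken from an unused batch. This does not increase $K_0$ or $K_1$, and it increases $K_2$ by at most $6qj$.

Let $e_*=(u_*,v_*,b_*)$ be the last old item after the shuffle. For $0\le x<t$, let $\mathcal F_x$ consist of $\tau$, the new items, the first $xM$ old items, and the batches for $W'$ which were not used before this round. Set
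$$\ell(x)=\lim\frac{D(e_*\mid\mathcal F_x)}q.$$
The unused batches do not affect this quantity, as they are independent of $\tau$ and the list. Let $\cK_x$ be the set of random functions $\psi(u,v)=\Psi(\alpha_u,\alpha_v)$, where $\Psi$ is fixed and $\alpha$ is a robust labelling determined by $\mathcal F_x$. This set increases with $x$, and it is closed under sums, products and composition with fixed functions. For $\psi\in\cK_x$, define
$$\old(\psi)=\lim\frac{\E[b_*\psi(u_*,v_*)]}q,\qquad\av(\psi)=\lim\E\langle W,\psi\rangle=\lim\E\langle W',\psi\rangle,$$
where the last equality is Lemma \ref{symmetry}. Finally, let
$$\cJ(\psi)=\old(\psi)-\av(e^\psi)+1,\qquad S(x)=\sup_{\psi\in\cK_x}\cJ(\psi).$$
Thus $S(x)$ measures how well robust labellings can predict an old edge. It is non-decreasing, and $0\le S(x)\le\ell(x)$ by \eqref{DV}. We defer the proof of the following claim.

\begin{claim}\label{exchange}
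Let $0\le x_0<x_1<t$ satisfy $x_1-x_0\le\delta_0$, $S(x_1)\le L$ and $S(x_1)-S(x_0)\le\zeta$. Let $m=(x_1-x_0)M$. Consider the list formed by the new items and the first $x_1M$ old items. Its last $m$ old items can be replaced by $m$ new items so that it remains robust, and each of $K_0,K_1,K_2$ increases by at most $8\epsilon qm+o(N)$.
\end{claim}

If $t\le\delta_0$, we discard all the old items and stop. Otherwise, there are two cases.

Suppose first that $\ell(t-\delta_R)>L$. We then discard $\delta_RM$ items. By the chain rule and exchangeability, $K_1$ decreases by at least $L\delta_RqM-o(N)$.

Suppose now that $\ell(t-\delta_R)\le L$. Then $0\le S(t-\delta_0)\le\dots\le S(t-\delta_R)\le L$, so some $i<R$ satisfies $S(t-\delta_{i+1})-S(t-\delta_i)\le\zeta$. We discard $\delta_{i+1}M$ items, and apply Claim \ref{exchange} with $x_0=t-\delta_i$ and $x_1=t-\delta_{i+1}$.

In both cases $t$ decreases by at least $\delta_R$, so the number of rounds is bounded. The applications of the claim increase each of $K_0,K_1,K_2$ by at most $8\epsilon qM+o(N)$ in total, which proves the bound on $D(\cL^*)$.

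It remains to count the discarded items. Initially $K_1\le\frac{qM}4+N\ln|A_0|$, and $K_1$ is never negative. By the choice of $L$, the first case accounts for at most $\epsilon M$ discarded items. The second case accounts for at most $\epsilon M$, since $\delta_{i+1}=\epsilon\delta_i$, and the last round for at most $\delta_0M\le\epsilon M$. Discarding thus adds at most $18\epsilon qM$ to $K_2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{exchange}]
We first choose the law of the new items. The idea that a nearly optimal predictor yields a good simulation is borrowed from the regularity lemma of Trevisan, Tulsiani and Vadhan \cite{TTV}.

Take $\varphi\in\cK_{x_0}$ with $\cJ(\varphi)\ge S(x_1)-2\zeta$, and let $Y\in A^V$ be the robust labelling defining it. Let $\psi\in\cK_{x_1}$ satisfy $|\psi|\le1$, and let $\theta=\pm\sqrt\zeta$. Then
$$2\zeta\ge\cJ(\varphi+\theta\psi)-\cJ(\varphi)\ge\theta\big(\old(\psi)-\av(e^\varphi\psi)\big)-\zeta\av(e^\varphi).$$
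Hence $|\old(\psi)-\av(e^\varphi\psi)|\le\sqrt\zeta\,(2+\av(e^\varphi))$. Taking $\psi=1$ and recalling that $\old(1)\le2$, we find that $\av(e^\varphi)\le3$. Therefore
\begin{equation}\label{stationary}
|\old(\psi)-\av(e^\varphi\psi)|\le5\sqrt\zeta=\frac\epsilon\Lambda.
\end{equation}

We need a bounded version of $e^\varphi$. Let $\psi_0=\one\{\varphi>\Lambda\}$. We have $L\ge\cJ(\Lambda\psi_0)\ge\Lambda\old(\psi_0)-\av(e^\varphi)$, and so \eqref{stationary} gives $\av(e^\varphi\psi_0)\le\frac{L+4}\Lambda$. Let
$$w=\min\big\{B,\max\{e^\varphi,\Lambda^{-2}\}\big\},$$
and write $w(u,v)=\bar w(Y_u,Y_v)$. If $-2\ln\Lambda\le\psi\le\Lambda$, then $(w-e^\varphi)\psi\le\Lambda^{-1}+2e^\varphi\psi_0\ln\Lambda$ pointwise. Together with \eqref{stationary}, applied to $\psi/\Lambda$, this shows that
\begin{equation}\label{simulate}
\av(w\psi)\le\old(\psi)+3\epsilon\qquad\text{for all $\psi\in\cK_{x_1}$ with $-2\ln\Lambda\le\psi\le\Lambda$.}
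\end{equation}

Let $e_1,\dots,e_m$ be the old items to be replaced, and call the remainder of the list the \emph{base}. Take $m$ entries $(u,v,z)$ of an unused batch for $W'$ on which $Y$ does not depend, and give each the bit $\one\{z\le qw(u,v)\}$. These are the new items $\hat e_1,\dots,\hat e_m$. By Lemma \ref{closure}, the resulting list is robust.

\medskip\noindent\emph{The defect.} Let $F$ be the graph of the base. Put $g_1(u,v)=-1$ if $d_F(u,\sigma_v)<d_{F^-}(u,\sigma_v)$, and $g_1(u,v)=1$ otherwise. Let $g(u,v)=g_1(u,v)+g_1(v,u)$. By Lemma \ref{closure}, $g\in\cK_{x_0}$.

Adding a collection of edges to $F$ changes the defect by at least the sum of $g$ over these edges. The change exceeds this sum by at most the number of ordered pairs of added edge-ends which share a vertex. For the edges coming from $\hat e_1,\dots,\hat e_m$, the expected number of such pairs is at most
$$\frac{(2mqB)^2}N+\frac{2mqB}{d}\le2\epsilon qm+o(N),$$
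by the choice of $\delta_0$. Hence $K_2$ increases by at most $qm(\av(wg)-\old(g)+2\epsilon)+o(N)$. By \eqref{simulate}, this is at most $5\epsilon qm+o(N)$.

\medskip\noindent\emph{The relative entropies.} For $K_0$, let $O$ be the base. For $K_1$, let $O$ be the base together with $\tau$. In both cases, the increase to be bounded is
$$\Xi=D(\hat e_1,\dots,\hat e_m\mid O)-D(e_1,\dots,e_m\mid O).$$
Fix $\eta>0$ with $\eta N\le M$ and $\eta N\ln|A|\le\epsilon qm$. For $l\le\eta N$, form $\Pi^l$ from $Y$ using a further unused batch. Conditioning on $\Pi^l$ does not decrease the first term of $\Xi$, and increases the second by at most $l\ln|A|$. For $0\le i<m$, let
$$O^i_l=\big(O,\ e_1,\dots,e_i,\ \hat e_1,\dots,\hat e_{m-i-1},\ \Pi^l\big).$$
Exchanging the items one at a time and using the chain rule, we get for every $l\le\eta N$ that
\begin{equation}\label{hybrid}
\Xi\le\epsilon qm+\sum_{i=0}^{m-1}\Big(D(\hat e_{m-i}\mid O^i_l)-D(e_{i+1}\mid O^i_l)\Big).
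\end{equation}

Given $O_l^i$, the pair of $\hat e_{m-i}$ is drawn from $W'$, and its bit is $1$ with probability $q\hat w(u,v)$, where $\hat w=\E[w\mid O^i_l]\in[\Lambda^{-2},B]$. Using $\ln x\le x-1$, the relative entropy of $\mathrm{Ber}(q\hat w)$ with respect to $\mathrm{Ber}(q)$ is at most $q(\hat w\ln\hat w-\hat w+1)+\frac{q^2(\hat w-1)^2}{1-q}$. As $qB^2=\epsilon$, it follows that
\begin{equation}\label{newitem}
\frac{D(\hat e_{m-i}\mid O^i_l)}q\le\E\langle W',w\ln\hat w-\hat w+1\rangle+2\epsilon\le B\Lambda+2.
\end{equation}

We average \eqref{hybrid} over $l$. By Lemma \ref{pinning} and \eqref{newitem}, we can fix $C$ so large that the pairs $(i,l)$ for which $l$ is not $C$-stable contribute at most $\epsilon qm$. It thus suffices to show that for all other pairs
\begin{equation}\label{oneitem}
D(\hat e_{m-i}\mid O^i_l)\le D(e_{i+1}\mid O^i_l)+6\epsilon q+o(1).
\end{equation}
To make this uniform, we consider for each $N$ the stable pair $(i,l)$ with the largest difference.

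Let $\alpha$ be given by Lemma \ref{posterior} for the observation $O_l^i$, with a small fixed $\rho$, and let
$$\psi(u,v)=\ln\sum_{a,a'\in A}\alpha_u(a)\alpha_v(a')\bar w(a,a').$$
Then $\psi$ is determined by $O^i_l$, which is in turn determined by $\mathcal F_{x_1}$. So $\psi\in\cK_{x_1}$, and $-2\ln\Lambda\le\psi\le\Lambda$. The entries of $W'$ are at most $\frac1d$. By Property 1 of Lemma \ref{pinning}, the average of $I(Y_u;Y_v\mid O^i_l)$ over a pair drawn from $W'$ is therefore at most $\frac Cd$. Pinsker's inequality gives
$$\E\big\langle W',|\hat w-e^\psi|\big\rangle\le B\sqrt{2C/d}+2B\rho.$$
The function $x\mapsto w\ln x-x$ has a fixed Lipschitz constant on $[\Lambda^{-2},B]$. Hence, if $\rho$ is small enough, then \eqref{newitem} and \eqref{simulate} yield
$$\lim\frac{D(\hat e_{m-i}\mid O^i_l)}q\le\av(w\psi)-\av(e^\psi)+1+3\epsilon\le\cJ(\psi)+6\epsilon.$$
On the other hand, $(O^i_l,e_{i+1})$ has the same law as $(O_l^i,e_*)$ by exchangeability. So \eqref{DV} gives $D(e_{i+1}\mid O_l^i)\ge q\cJ(\psi)-o(1)$. This proves \eqref{oneitem}, and with it the claim.
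\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
We have $D(\cL_0)=0$ and $\E\df(\cL_0)\le(\beta+o(1))N$, where $\beta=2\E[P\one\{P>\Delta'\}]$ for $P\sim\mathrm{Po}(c)$. Apply Lemma \ref{phase} in phase 1, and again in phase 2. We obtain a list $\cL_2$ with host $W_2$, whose graph we denote by $F_2$, such that
$$D(\cL_2)\le25\epsilon qM,\qquad\E\df(F_2)\le(\beta+26\epsilon c+o(1))N.$$

Recall that $W_2$ consists of $N/n$ copies of $W_G$. For a graph $F$ whose edges lie within these copies, let $\Phi(F)$ be the sum of $X_\mu$ over the copies. The number of edges under the reference law is $\mathrm{Bin}(M,q)$, which can be coupled with $\mathrm{Po}(cN/2)$ up to an expected error of $O(\sqrt N)$. Hence $\E_{\mathrm{ref}}\Phi=Nf_\mu(W_G)+o(N)$, and likewise $\E X_\mu(F^\circ)=Nf_\mu(J_N)+o(N)$.

We bound $\Phi(F_2)$ using the colouring $\chi$. Since $\pi$ is uniform, each copy is a uniformly random $n$-subset of the vertices of $F^\circ$. For every type in $\cT$, the number of vertices of the copy having this type in the graph of $\cL_0$ is therefore within $O(\sqrt n)$, in expectation, of its proportional share. By two applications of Lemma \ref{degrees}, all but $(\Delta'+2)^r(\df(\cL_0)+\df(F_2))$ vertices have the same type in $F_2$ as in the graph of $\cL_0$. As $n\to\infty$, we get
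$$\frac{\E\Phi(F_2)}{N}\le f_\mu(J_N)+2(\Delta'+2)^r(2\beta+26\epsilon c)+o(1).$$
Lemma \ref{transfer}, applied to $\Phi/C_0$ with $\theta=5\sqrt\epsilon$, now gives
$$f_\mu(W_G)\le f_\mu(J_N)+2(\Delta'+2)^r(2\beta+26\epsilon c)+5cC_0\sqrt\epsilon+o(1).$$
Let $\epsilon\to0$ and then $\Delta'\to\infty$. Since $\beta$ decays faster than any power of $\Delta'$, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $\Delta$ and $\mu$, and let $f_*=\liminf_{N\to\infty}f_\mu(J_N)$. For $\frac N2\le N'\le N$, the graphs $F_{J_N}$ and $F_{J_{N'}}$ can be coupled so that they differ in $O(N-N')$ vertices and edges in expectation. Thus $|f_\mu(J_N)-f_\mu(J_{N'})|=O\big(\frac{N-N'}{N}\big)$. It follows that for every $n$ there is a multiple $N$ of $n!$ with $f_\mu(J_N)\le f_*+\frac1n$.

Proposition \ref{comparison} now shows that along any sequence of regular graphs with $d\to\infty$,
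$$f_\mu(W_G)\le f_*+o(1)\le f_\mu(J_n)+o(1).$$
Hence $f_\mu(W_G)\le f_\mu(J_n)+\frac\epsilon{10}$ for every regular graph of sufficiently large degree. We apply this to the finitely many vectors $\mu$ of Lemma \ref{reduction}.
\end{proof}

\section{Expanders and the Expansion of the Giant}
In this section we interpolate between $J_n$ and $W_G$, following \cite{GT,FL,BGT}. For $0\le x\le1$, let $F_x=F_{(1-x)J_n+xW_G}$. Its edges form a Poisson process. So, for any parameter $\Phi$ which one edge changes by $O(1)$,
\begin{equation}\label{derivative}
\frac{\mathrm d}{\mathrm dx}\E\Phi(F_x)=\frac c2\sum_{u,v}(W_G-J_n)(u,v)\,\E\big[\Phi(F_x+uv)-\Phi(F_x)\big].
\end{equation}
The eigenvalues of $W_G-J_n$ are $0$ and $\frac{\lambda_2}d,\dots,\frac{\lambda_n}d$.

\begin{proof}[\textbf{Proof of Theorem \ref{expanders}}]
Since $\lambda\ge1$, we have $d\ge\frac1\delta$. By Lemma \ref{reduction}, it suffices to show that for fixed $\Delta$ and $\mu$ we have $f_\mu(W_G)-f_\mu(J_n)\to0$ as $\frac\lambda d\to0$. Fix $\beta>0$, and let
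$$\Phi(F)=\ln\sum_\chi e^{-\beta X_\mu(F,\chi)}.$$
Then $|\Phi(F)+\beta X_\mu(F)|\le n\ln k$. As $\beta$ is arbitrary, it is enough to prove that \eqref{derivative} is $o(n)$, uniformly in $x$.

Let $\E_\chi$ denote expectation over a colouring of $F_x$ drawn with probability proportional to $e^{-\beta X_\mu(F_x,\chi)}$. Let $\Delta_{uv}(\chi)\in[-C_0,C_0]$ be the change in $X_\mu(F_x,\chi)$ caused by adding $uv$. Then
$$\Phi(F_x+uv)-\Phi(F_x)=\ln\E_\chi e^{-\beta\Delta_{uv}(\chi)}.$$
Run a breadth first search of depth $2r$ from $u$, which marks the vertices of degree larger than $\Delta$ and does not continue from them. Let $y_u(\chi)$ be the isomorphism class of the coloured and marked rooted graph it uncovers. There are at most $Q=Q(k,r,\Delta)$ such classes.

If $u$ and $v$ are at distance more than $4r$, then the effect of adding $uv$ on the number of vertices of each type in $\cT$ is determined by $y_u(\chi)$ and $y_v(\chi)$. For such pairs we may therefore write $e^{-\beta\Delta_{uv}(\chi)}=a_\chi(y_u(\chi),y_v(\chi))$, where $a_\chi$ takes values in $[e^{-\beta C_0},e^{\beta C_0}]$. The expected number of the other pairs is $O(n)$, so using this expression for all pairs changes \eqref{derivative} by $O(n/d)$.

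The logarithm can be approximated uniformly by polynomials on $[e^{-\beta C_0},e^{\beta C_0}]$. It thus remains to show, for each fixed $j$, that
$$\sum_{u,v}(W_G-J_n)(u,v)\big(\E_\chi a_\chi(y_u(\chi),y_v(\chi))\big)^j=o(n).$$
Write the power as the expectation of a product over $j$ independent colourings. Given these colourings, there is a partition into sets $S_1,\dots,S_{Q^j}$ such that the product is constant on each $S_a\times S_b$. The sum is then at most
$$e^{\beta C_0j}\sum_{a,b}\frac\lambda d\sqrt{|S_a||S_b|}\le e^{\beta C_0j}Q^j\frac\lambda d\,n=o(n)$$
in absolute value, as required.
\end{proof}

For the last two proofs we record a simple observation. A second moment calculation shows that in every model, \textbf{whp} the sum of the squares of the degrees is $O(n)$. Any $\eta n$ vertices then meet $O(\sqrt\eta\,n)$ edges. Suppose that two such graphs on $n$ vertices have colourings whose distributions $P_r$ are within $\eta$. Then there is a bijection between their vertex sets which preserves all but $\eta n$ of the coloured balls. In particular, the numbers of edges between any two given colours differ by $O(\sqrt\eta\,n)$.

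\begin{proof}[\textbf{Proof of Theorem \ref{parameters}}]
Encode an optimal solution on $F$ by a colouring with at most $s+1$ colours, and transfer it to $G_p$ using Theorem \ref{main}, with $r=1$ and a small error $\eta$. By the observation above, the value of the solution changes by $O(\sqrt\eta\,n)$, and $O(\sqrt\eta\,n)$ constraints are violated. We repair the solution by uncolouring an endpoint of each monochromatic edge, adding the undominated vertices, or rebalancing the two sides, as appropriate. This costs a further $O(\sqrt\eta\,n)$, and proves Properties 1 and 2. Property 3 follows in the same way from Theorem \ref{expanders}.

For Property 4 we need the matching upper bounds. For $\chi:V\to\{0,1\}$ and a graph $F'$ on $V$, let
$$U(F',\chi)=\sum_uh(\chi_u)-\sum_{uv\in E(F')}K(\chi_u,\chi_v).$$
With $h(a)=a$ and $K(a,b)=ab$, the maximum of $U$ over $\chi$ is $\alpha_1(F')$. With $h=0$ and $K(a,b)=\one\{a=b\}$, it is $\mathrm{mc}(F')-|E(F')|$. Let $\Phi(F')=\ln\sum_\chi e^{\beta U(F',\chi)}$, and let $\E_\chi$ refer to the corresponding random colouring of $F_x$. Then
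$$\Phi(F_x+uv)-\Phi(F_x)=-\sum_{j\ge1}\frac{(1-e^{-\beta})^j}{j}\big(\E_\chi K(\chi_u,\chi_v)\big)^j.$$
In both cases $K$ is positive semidefinite. By the Schur product theorem, the series defines a positive semidefinite matrix in $(u,v)$, and its trace is at most $\beta n$. All eigenvalues of $W_G-J_n$ are at least $-\delta$, so \eqref{derivative} is at most $\frac{c\beta\delta n}2$. Integrating, dividing by $\beta$ and letting $\beta\to\infty$, we obtain
$$\E\max_\chi U(F_{W_G},\chi)\le\E\max_\chi U(F_{J_n},\chi)+\frac{c\delta n}2.$$
The two graphs have the same expected number of edges, and \eqref{conc} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{giant}}]
Fix a small $\eta>0$. Call a vertex \emph{deep} if some vertex is at distance exactly $r$ from it, and note that this is a property of its $r$-ball. By the branching process approximation, we can fix $r$ so that \textbf{whp} $G(n,\frac cn)$ has at most $(y(c)+\eta)n$ deep vertices. By Theorem \ref{expanders}, \textbf{whp} $G_p$ has at most $(y(c)+2\eta)n$ of them.

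In both graphs, \textbf{whp} $|L_1|=(y(c)+o(1))n$ by \cite{ER,FKM}. Balls have bounded expected size, so all but $o(n)$ vertices of $L_1$ are deep. Hence, in each graph, at most $3\eta n$ deep vertices lie outside $L_1$.

Let $S$ be a subset of the giant of one of the two graphs, with $|S|=\lfloor xn\rfloor$. Apply Theorem \ref{expanders}, with error $\eta$, to the indicator function of $S$. We obtain a set $S'$ in the other graph, of size $xn+O(\eta n)$, whose edge boundary and external neighbourhood have sizes within $O(\sqrt\eta\,n)$ of those of $S$. All but $O(\eta n)$ vertices of $S'$ are deep, and so all but $O(\eta n)$ of them lie in the giant.

By adding and removing $O(\eta n)$ vertices, we turn $S'$ into a subset of the giant of size exactly $\lfloor xn\rfloor$. This changes the sizes of both boundaries by $O(\sqrt\eta\,n)$. Since $\eta$ is arbitrary and the roles of the two graphs can be exchanged, the theorem follows.
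\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, Algorithmic barriers from phase transitions, \emph{Proceedings of FOCS} (2008).
\bibitem{AN} D. Achlioptas and A. Naor, The two possible values of the chromatic number of a random graph, \emph{Ann. of Math.} 162 (2005).
\bibitem{ADLZ} M. Anastos, S. Diskin, L. Lichev and M. Zhukovskii, Diameter and mixing time of the giant component in the percolated hypercube, arXiv:2510.13348.
\bibitem{BM} A. Basak and S. Mukherjee, Universality of the mean-field for the Potts model, \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{BS} E. Bates and Y. Sohn, Balanced multi-species spin glasses, preprint (2025).
\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, \emph{Ann. Probab.} 41 (2013).
\bibitem{BR} B. Bollob\'as and O. Riordan, Sparse graphs: metrics and random models, \emph{Random Structures Algorithms} 39 (2011).
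\bibitem{BH} S. R. Broadbent and J. M. Hammersley, Percolation processes I. Crystals and mazes, \emph{Proc. Cambridge Philos. Soc.} 53 (1957).
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a, Information-theoretic thresholds from the cavity method, \emph{Adv. Math.} 333 (2018).
\bibitem{DMS} A. Dembo, A. Montanari and S. Sen, Extremal cuts of sparse random graphs, \emph{Ann. Probab.} 45 (2017).
\bibitem{DEKK} S. Diskin, J. Erde, M. Kang and M. Krivelevich, Percolation through isoperimetry, arXiv:2308.10267.
\bibitem{DKKM} S. Diskin, M. Kang, M. Krivelevich and I. Markbreit, Combinatorial properties of the giant under supercritical percolation, arXiv:2611.24606.
\bibitem{DK} S. Diskin and M. Krivelevich, Expansion in supercritical random subgraphs of expanders and its consequences, \emph{Random Structures Algorithms} 65 (2024); arXiv:2205.04852.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960).
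\bibitem{FL} S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, \emph{J. Stat. Phys.} 111 (2003).
\bibitem{FT} S. Franz and F. L. Toninelli, The Kac limit for diluted spin glasses, \emph{Internat. J. Modern Phys. B} 18 (2004).
\bibitem{Fri} A. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990).
\bibitem{FKM} A. Frieze, M. Krivelevich and R. Martin, The emergence of a giant component in random subgraphs of pseudo-random graphs, \emph{Random Structures Algorithms} 24 (2004).
\bibitem{Gro} J. L. Gross, Every connected regular graph of even degree is a Schreier coset graph, \emph{J. Combin. Theory Ser. B} 22 (1977).
\bibitem{GT} F. Guerra and F. L. Toninelli, The thermodynamic limit in mean field spin glass models, \emph{Comm. Math. Phys.} 230 (2002).
\bibitem{HLS} H. Hatami, L. Lov\'asz and B. Szegedy, Limits of locally-globally convergent graph sequences, \emph{Geom. Funct. Anal.} 24 (2014).
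\bibitem{Ho} F.-H. Ho, Convergence of the free energy of vector spin glasses with non-convex interactions, arXiv:2609.39307.
\bibitem{Kri} M. Krivelevich, Percolation on finite graphs, arXiv:2609.28552.
\bibitem{KZ} F. Krzakala and L. Zdeborov\'a, Hiding quiet solutions in random constraint satisfaction problems, \emph{Phys. Rev. Lett.} 102 (2009).
\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986).
\bibitem{Mol} M. Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019).
\bibitem{Mon} A. Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecommun.} 19 (2008).
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proceedings of SODA} (2012).
\bibitem{RV} M. Rahman and B. Vir\'ag, Local algorithms for independent sets are half-optimal, \emph{Ann. Probab.} 45 (2017).
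\bibitem{She} J. B. Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983).
\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan, Regularity, boosting, and efficiently simulating every high-entropy distribution, \emph{Proceedings of CCC} (2009).
\end{thebibliography}

\end{document}
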